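\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{palatino}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\title[A short proof of a rigidity theorem]{A short proof of a rigidity theorem for four-dimensional\\ compact manifolds with harmonic Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the rigidity theorem of Ribeiro Jr.\ for compact 4-dimensional manifolds with harmonic Weyl tensor whose biorthogonal curvature is at least $s^2/(24(3\lambda_1+s))$. If neither half of the Weyl tensor vanishes identically, the maximum principle provides a level at which $|W^+|^{1/3}$ and $|W^-|^{1/3}$ can be truncated so as to become nonzero on disjoint sets. Both truncations then have Rayleigh quotient below $\lambda_1$, which is impossible. The proof needs no regularization, no discriminant estimate and no discussion of an equality case.
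\end{abstract}

\maketitle

\section{Introduction}

A recurring question in dimension four is how much positivity of curvature forces a special metric to be a standard one. In this note $(M^4,g)$ is a connected oriented Riemannian 4-manifold without boundary, with scalar curvature $s$, sectional curvature $K$ and Weyl tensor $W=W^+\oplus W^-$. The standard metrics on $\mathbb{S}^4$ and $\mathbb{CP}^2$ are understood up to scale.

For Einstein metrics with $Ric=g$, Yang \cite{Yang} proved in 2000 that the bound $K\geq(\sqrt{1249}-23)/120$ leaves only $\mathbb{S}^4$ and $\mathbb{CP}^2$. In 2004, Costa \cite{Costa04} lowered the constant to $(2-\sqrt2)/6$.

Two notions carry such results beyond Einstein metrics. The Weyl tensor is called {\it harmonic} when its divergence $\delta W$ vanishes. The {\it biorthogonal curvature} of a plane $P\subset T_pM$ and its pointwise minimum are
\[
K^\perp(P)=\frac{K(P)+K(P^\perp)}{2},\qquad K_1^\perp(p)=\min_{P\subset T_pM}K^\perp(P).
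\]
An Einstein metric is analytic and satisfies $\delta W=0$ and $K^\perp=K$. Costa and Ribeiro Jr.\ \cite{CR} obtained a rigidity theorem in this setting, and Ribeiro Jr.\ then weakened its pinching hypothesis. His result, for which we give a new proof, reads as follows.

\begin{theorem}[Ribeiro Jr., \cite{Ribeiro}]\label{thmA}
Let $(M^4,g)$ be compact and oriented, with $g$ analytic, $\delta W=0$ and $s>0$. Denote by $\lambda_1$ the first positive eigenvalue of the Laplacian, and suppose that
\begin{equation}\label{pinch}
K_1^\perp\geq\frac{s^2}{24(3\lambda_1+s)}.
\end{equation}
Then one of the following holds:
\begin{enumerate}
\item $g$ is locally conformally flat and $M^4$ is diffeomorphic to
\[
\mathbb{S}^4\,\sharp\,(\mathbb{R}\times\mathbb{S}^3)/G_1\,\sharp\cdots\sharp\,(\mathbb{R}\times\mathbb{S}^3)/G_n
\]
for some $n\geq0$ and discrete groups $G_i$ of isometries of $\mathbb{R}\times\mathbb{S}^3$;
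\item $(M^4,g)$ is isometric to $\mathbb{CP}^2$ with the Fubini-Study metric.
\end{enumerate}
\end{theorem}

When $Ric=g$ one has $\lambda_1\geq 4/3$ by Lichnerowicz's estimate, so (\ref{pinch}) follows from $K\geq1/12$.

The main point is to show that $W^+$ or $W^-$ vanishes identically. The proof in \cite{Ribeiro} refines a scheme of Yang. It applies the Poincar\'e inequality to
$(|W^+|^2+\varepsilon)^{\alpha/2}-t(|W^-|^2+\varepsilon)^{\alpha/2}$, optimizes in $\alpha$, lets $\varepsilon\to0$, estimates the discriminant of a quadratic polynomial in $t$, and finally rules out the case of equality. Cao and Tran \cite{CT18,CT22} use the same scheme, and in \cite{CT22} they extend it to a weaker pinching condition, which we do not treat here. There is now also a second route. Costa \cite{Costa15} reduced the problem to Einstein metrics, and a recent preprint \cite{OAI} classifies all closed Einstein 4-manifolds with $K>0$. This gives more than Theorem \ref{thmA}, but it requires volume estimates, a weighted Hessian inequality and the verification of a collection of polynomial inequalities. We make no use of that classification.

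Our proof separates $W^+$ from $W^-$ before any integration. Let $u$ and $v$ be suitably normalized cube roots of $|W^+|$ and $|W^-|$, and put $c=\frac12\max(u+v)$. The sets $\{u>c\}$ and $\{v>c\}$ are disjoint by the choice of $c$. If neither $u$ nor $v$ vanishes identically, the maximum principle shows that both sets are nonempty and that
\[
-\Delta u<\lambda_1(u-c)\ \text{ on }\{u>c\},\qquad -\Delta v<\lambda_1(v-c)\ \text{ on }\{v>c\}.
\]
This contradicts the variational characterization of $\lambda_1$. Each function is integrated only away from its zeros, so nothing has to be regularized. The sets are disjoint, so there is no cross term and no discriminant. The inequalities are strict, so there is no equality case.

The results we quote are all used in the original proof as well. The differential inequality for $|W^\pm|^{1/3}$ goes back to Gursky and LeBrun \cite{GL,Gursky}, our reduction to Einstein metrics is essentially that of Costa \cite{Costa15}, and bounding an eigenvalue by test functions living on disjoint sets is a classical device (see, for instance, \cite{Cheng}). What appears to be new is the truncation at the level $c$, together with the estimate of $c$ that yields exactly the constant in (\ref{pinch}).

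\vspace{0.3cm}

Section 2 states the quoted results and derives two pointwise inequalities. Section 3 contains the proof of Theorem \ref{thmA}.

\section{Background}

The Hodge star splits the 2-forms into two bundles $\Lambda^\pm$ of rank three. The diagonal blocks of the curvature operator are $W^\pm+\frac{s}{12}Id$, where $W^\pm$ is symmetric and trace-free. We write $|W^\pm|^2$ for the sum of the squares of the eigenvalues, and $\Delta={\rm tr}\,Hess$. If $\delta W=0$, then $\delta W^\pm=0$, and we have the Weitzenb\"ock formula (\cite{Derd83}, \cite[16.73]{Besse})
\begin{equation}\label{weitz}
\Delta|W^\pm|^2=2|\nabla W^\pm|^2+s|W^\pm|^2-36\det W^\pm
\end{equation}
and, wherever $W^\pm\neq0$, the refined Kato inequality (\cite{GL}, \cite[Lemma 2.1]{Gursky})
\begin{equation}\label{kato}
|\nabla W^\pm|^2\geq\tfrac53\,\big|\nabla|W^\pm|\big|^2.
\end{equation}

We also need three published results. They make up the final step of the proof of \cite[Theorem 6]{CR}, which is taken over in \cite{Ribeiro}.
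\begin{itemize}
\item {\it Derdzi\'nski} (\cite[Corollary 1]{Derd88}, see also \cite{DS}). If $\delta W=0$, then $|W^+|=|W^-|$ at every point where $Ric\neq\frac s4g$.
\item {\it Hitchin} (\cite[Theorem 13.30]{Besse}). A compact oriented Einstein 4-manifold with $s>0$ and $W^-\equiv0$ is isometric to the round $\mathbb{S}^4$ or to $\mathbb{CP}^2$ with the Fubini-Study metric.
\item {\it Chen-Tang-Zhu} (\cite[Main Theorem and Corollary 2]{CTZ}). A compact locally conformally flat 4-manifold with $s>0$ is diffeomorphic to a connected sum of copies of $\mathbb{S}^4$, $\mathbb{RP}^4$ and quotients of $\mathbb{R}\times\mathbb{S}^3$ by discrete groups of isometries acting freely and cocompactly.
\end{itemize}

From now on we set
\[
u=\big(2\sqrt6\,|W^+|\big)^{1/3},\qquad v=\big(2\sqrt6\,|W^-|\big)^{1/3}.
\]
Each of these functions is continuous on $M$ and smooth where it is positive. They satisfy two known inequalities (cf.\ \cite{GL,CR}), whose proofs we include.

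The first one is algebraic:
\begin{equation}\label{alg}
u^3+v^3\leq 2s-24K_1^\perp.
\end{equation}
Indeed, let $w^\pm\leq0$ be the least eigenvalue of $W^\pm$. The operator $W^\pm-w^\pm Id$ is nonnegative, so its norm is at most its trace, that is, $|W^\pm|^2+3(w^\pm)^2\leq9(w^\pm)^2$. Hence $u^3+v^3\leq-12(w^++w^-)$. Now take eigenvectors $\alpha^\pm\in\Lambda^\pm$ for $w^\pm$ with $|\alpha^\pm|^2=\frac12$. Then $\alpha^++\alpha^-$ and $\alpha^+-\alpha^-$ are unit decomposable forms, representing a plane $P$ and its complement $P^\perp$. Thus $K_1^\perp\leq K^\perp(P)=\frac s{12}+\frac12(w^++w^-)$, and (\ref{alg}) follows.

The second one holds when $\delta W=0$:
\begin{equation}\label{sub}
-6\Delta u\leq u^4-su\ \text{ on }\{u>0\},\qquad -6\Delta v\leq v^4-sv\ \text{ on }\{v>0\}.
\end{equation}
Indeed, the eigenvalues $w_i$ of $W^+$ have sum zero, so $\frac12|W^+|^6-27(\det W^+)^2=\prod_{i<j}(w_i-w_j)^2\geq0$, which gives $36\det W^+\leq u^3|W^+|^2$. Since $u^6=24|W^+|^2$, we obtain from (\ref{weitz}) and (\ref{kato})
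\[
6u^5\Delta u+30u^4|\nabla u|^2=\Delta u^6\geq30u^4|\nabla u|^2+(s-u^3)u^6.
\]
The gradient terms cancel, leaving (\ref{sub}) for $u$. The case of $v$ is identical.

\section{Proof of the Main Result}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}
If $W\equiv0$, the Chen-Tang-Zhu theorem gives the first alternative, since an orientable manifold has no $\mathbb{RP}^4$ summand. So, after reversing the orientation if necessary, we may assume that $u\not\equiv0$.

At a maximum point of $u$, inequality (\ref{sub}) gives $u^3\geq s$. As $K_1^\perp>0$, inequality (\ref{alg}) then gives $v^3<s$ at that point. Therefore $|W^+|>|W^-|$ on a nonempty open set. By Derdzi\'nski's result $Ric-\frac s4g$ vanishes on this set, and by analyticity it vanishes on $M$. Thus $g$ is Einstein and $s$ is constant. Since (\ref{pinch}) is scale invariant, we normalize $s=1$. In view of Hitchin's theorem, the second alternative will follow once we show that $v\equiv0$.

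Suppose that $v\not\equiv0$. Evaluating (\ref{sub}) at maximum points, we have
\begin{equation}\label{max}
\max u\geq1,\qquad\max v\geq1.
\end{equation}
Put $b=2-\frac{1}{1+3\lambda_1}$. By (\ref{pinch}), (\ref{alg}) and the definition of $b$,
\begin{equation}\label{b}
u^3+v^3\leq b,\qquad 1<b<2,\qquad b-1=3\lambda_1(2-b).
\end{equation}

We claim that the positive number $c=\frac12\max(u+v)$ satisfies
\begin{equation}\label{c}
c<1\qquad\text{and}\qquad 2c<b^{4/3}.
\end{equation}
To see this, we work at a point where $u+v=2c$. By convexity, $c^3\leq\frac12(u^3+v^3)\leq\frac b2<1$. If $u$ or $v$ vanishes at this point, then $2c\leq b^{1/3}<b^{4/3}$. Otherwise both are smooth nearby and smaller than $b^{1/3}$. Adding the inequalities (\ref{sub}) and using $\Delta(u+v)\leq0$, we get
\[
2c=u+v\leq u^4+v^4<b^{1/3}(u^3+v^3)\leq b^{4/3},
\]
as claimed.

Next, consider the convex function $F(t)=t^4-t-6\lambda_1(t-c)$. By (\ref{c}) and (\ref{b}),
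\[
F(c)=c^4-c<0\qquad\text{and}\qquad F(b^{1/3})<b^{1/3}\big(b-1-3\lambda_1(2-b)\big)=0.
\]
So $F<0$ on $[c,b^{1/3}]$. Since $u,v\leq b^{1/3}$, it follows from (\ref{sub}) that
\begin{equation}\label{key}
-\Delta u<\lambda_1(u-c)\ \text{ on }\{u>c\},\qquad -\Delta v<\lambda_1(v-c)\ \text{ on }\{v>c\}.
\end{equation}
These two open sets are nonempty by (\ref{max}) and (\ref{c}), and they are disjoint because $u+v\leq2c$.

Finally, let $f=\max\{u-c,0\}$ and $h=\max\{v-c,0\}$. As $u$ is smooth near the compact set $\{u\geq c\}$, the function $f$ and the vector field $f\nabla u$, extended by zero, are Lipschitz on $M$. The divergence theorem and (\ref{key}) give
\[
\int_M|\nabla f|^2\,dV_g=-\int_{\{u>c\}}f\,\Delta u\,dV_g<\lambda_1\int_Mf^2\,dV_g,
\]
and likewise for $h$. Since $f$ and $h$ are nonzero on disjoint sets, we have $fh=0$, and $\langle\nabla f,\nabla h\rangle=0$ almost everywhere. Hence every nonzero linear combination $\varphi$ of $f$ and $h$ satisfies
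\[
\int_M|\nabla\varphi|^2\,dV_g<\lambda_1\int_M\varphi^2\,dV_g.
\]
One such combination has mean zero, and this contradicts the Poincar\'e inequality. Therefore $v\equiv0$, and the theorem is proved.
\end{proof}

\end{document}
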